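# Which interval exchanges embed non-trivially in a piecewise isometry?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Rodrigues proved that almost every interval exchange of genus $g\ge2$ embeds non-trivially in a planar piecewise isometry. We give a necessary condition for such an embedding, valid for every interval exchange satisfying Keane's condition. For the symmetric permutation on any number of intervals we prove that it is also sufficient, with no hypothesis on the genus and no Diophantine or ergodic hypothesis. This yields non-trivial embeddings in genus one. For arbitrary permutations and almost all lengths, we classify the rectifiable embeddings, find their sharp regularity, and show that the dimension $g$ obtained by Peres and Rodrigues is optimal among all continuous embeddings. Finally, in no genus can "almost every" be replaced by "every".

## 1. Introduction

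### Setting

Let $f$ be an interval exchange transformation (IET) of $I=[0,1)$, with length vector $\lambda$ and irreducible permutation $\sigma$ of $d\ge2$ letters. On $I_j=[x_{j-1},x_j)$ we have $f(x)=x+\tau_j$. Here $\tau=\Omega\lambda$, where $\Omega=\Omega_\sigma$ is an antisymmetric integer matrix of rank $2g$, and $g$ is the genus. The *symmetric* permutation $\sigma(j)=d+1-j$ has genus $\lfloor d/2\rfloor$. We rescale intervals when convenient.

Let $P=\{x_1,\dots,x_{d-1}\}$, and let $P'$ be the set of endpoints in $(0,1)$ of the intervals $f(I_j)$. We call $f$ *Keane* if $f^n(P')\cap P=\emptyset$ for all $n\ge0$. All forward and backward orbits are then dense [Ke].

An *embedding* of $f$ is a continuous injective map $\gamma:I\to\mathbb C$ for which there are pairwise disjoint convex sets $X_j\supset\gamma(I_j)$ and isometries $T_j(z)=e^{i\theta_j}z+\eta_j$ such that
$$\gamma\circ f=T_j\circ\gamma\quad\text{on }I_j .$$
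Thus $\gamma(I)$ is an invariant curve of the piecewise isometry with atoms $X_j$ and *rotation vector* $\theta\in(\mathbb R/2\pi\mathbb Z)^d$. In our constructions, $\gamma$ is a homeomorphism onto its image, and the atoms are parallel strips and half-planes partitioning $\mathbb C$. As in [PR], the piecewise isometry need not be invertible off the curve.

Call $\gamma$ *standard* if $\gamma(x)=c+c'x$ or $\gamma(x)=c+c'e^{itx}$ with $t\in\mathbb R$. It is *trivial* if it is piecewise of one of these forms. Call it *nowhere trivial* if no subinterval is mapped into a line or a circle.

### Previous results

Ashwin, Goetz, Peres and Rodrigues [AGPR] proved that minimal 2-IETs have only trivial embeddings. They gave numerical evidence of non-trivial embeddings for $d=3$ and $d=4$. Polygonal invariant curves were constructed in [AG] and [CAR]. The strongest existence result I know of is the following.

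**Theorem (Peres–Rodrigues [PR]).** *For almost every IET of genus $g\ge2$, there is a $g$-dimensional set of rotation vectors realized by non-trivial isometric (unit speed) embeddings.*

Their curves are Lipschitz graphs, and their rotation vectors are small stable vectors of the Zorich cocycle. To my knowledge, no converse was known, and no non-trivial embedding had been proved to exist in genus one.

### New results

A word $w=w_0\cdots w_{n-1}$ is *admissible* if the half-open interval
$$[w]=\{x: f^kx\in I_{w_k}\text{ for }0\le k<n\}$$
is nonempty. For fixed $w$, this is an open condition on $\lambda$. The word is *bispecial* if it has at least two admissible one-letter extensions on each side. Equivalently, the interior of $[w]$ meets $P'$ and the interior of $f^n[w]$ meets $P$.

For $v\in\mathbb R^d$ put $v(w)=\sum_k v_{w_k}$, and define
$$\|v\|_f=\sup_{w\text{ bispecial}}|v(w)|,\qquad \mathcal B(f)=\{v\in\mathbb R^d:\|v\|_f<\infty\}.$$
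We also view $v$ as the step function equal to $v_j$ on $I_j$. Let $\mathcal C(f)$ be the space of those $v$ that equal $h\circ f-h$ for a bounded continuous $h$. Then
$$\mathbb R\tau\subset\mathcal C(f)\subset\mathcal B(f).$$
For Keane $f$ and $v\in\mathcal C(f)$, the solution $h_v$ with $h_v(0)=0$ is unique. It is affine exactly when $v\in\mathbb R\tau$.

Every embedding has a canonical *lifted rotation vector* $v\in\mathbb R^d$, with $v\equiv\theta \pmod{2\pi}$. It is defined in Section 2.

**Theorem 1.** *Let $f$ be any Keane IET.*

*(a) The lifted rotation vector of every embedding lies in $\mathcal B(f)$. If $\dim\mathcal B(f)=1$, every embedding is standard.*

*(b) There is $\varepsilon_d>0$, depending only on $d$, such that if $\sigma$ is symmetric, every $v$ with $\|v\|_f\le\varepsilon_d$ is the lifted rotation vector of an embedding $\gamma$. This embedding satisfies $\operatorname{diam}\gamma([x,y])\le2|\gamma(y)-\gamma(x)|$.*

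*(c) If $\sigma$ is symmetric, then $f$ has a non-trivial embedding if and only if $\dim\mathcal B(f)\ge2$. In that case it has a nowhere trivial one.*

A symmetric 3-IET has genus one. After rescaling, it is the first return map $f_{\alpha,\beta}$ of the rotation by $\alpha$ on $\mathbb R/\mathbb Z$ to $[0,\beta)$, where
$$\alpha=\frac{\lambda_2+\lambda_3}{1+\lambda_2},\qquad \beta=\frac1{1+\lambda_2}\in\big(\max(\alpha,1-\alpha),1\big).$$
It is Keane exactly when $\alpha\notin\mathbb Q$ and $\beta\notin\mathbb Z\alpha+\mathbb Z$. Write $|w|$ for the length of $w$ and $|w|_2$ for its number of letters $2$.

**Theorem 2.** *A symmetric Keane 3-IET has a non-trivial embedding if and only if*
$$\sup_{w\text{ bispecial}}\big|\,|w|_2-\lambda_2|w|\,\big|<\infty .$$
*For every irrational $\alpha$, this holds for uncountably many $\beta$ in each subinterval of $(\max(\alpha,1-\alpha),1)$. Every non-trivial embedding of such an IET is nowhere trivial and non-rectifiable.*

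Next, let $\pm\vartheta_1,\dots,\pm\vartheta_g$, with $\vartheta_1>\dots>\vartheta_g>0$, be the nonzero Lyapunov exponents of the Zorich cocycle. Let $E^s$ be its $g$-dimensional stable space.

**Theorem 3.** *For every irreducible $\sigma$ and almost every $\lambda$, we have $\mathcal B(f)=\mathcal C(f)=E^s$. For $v\in E^s$ put*
$$\gamma_v(x)=\int_0^xe^{ih_v(s)}\,ds .$$

*(a) If $\sup h_v-\inf h_v<\pi$, then $\gamma_v$ is an isometric embedding with lifted rotation vector $v$. It is nowhere trivial if $v\notin\mathbb R\tau$.*

*(b) Every rectifiable embedding has the form $c+c'\gamma_v$ with $v\in E^s$.*

*(c) The rotation vectors of all embeddings form a set of Hausdorff dimension exactly $g$. If $g=1$, every embedding is standard.*

*(d) If $v$ has exponent $-\vartheta_k$ with $k\ge2$, then $\gamma_v$ is $C^{1+\nu}$ for every $\nu<\vartheta_k/\vartheta_1$. For $\nu>\vartheta_k/\vartheta_1$, it is $C^{1+\nu}$ on no subinterval.*

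Part (a) recovers the theorem of [PR], with an explicit formula. Parts (b) and (d) show that the curves of [PR] are almost surely $C^1$ and nowhere $C^2$.

**Theorem 4.** *For the symmetric permutation on any number of letters, there is a residual set of $\lambda$ for which $f$ is Keane and every embedding is standard.*

For non-symmetric permutations, sufficiency of the condition $\dim\mathcal B(f)\ge2$ is proved here only for almost every $\lambda$.

The main work is Theorem 1(b), whose proof uses no renormalization. In Sections 2–4, $f$ is Keane.

## 2. The lifted rotation vector

We will use the following consequence of Keane's condition.

**(H)** For $x\in(0,1)$, either the forward orbit of $x$ avoids $P$ or its backward orbit avoids $P'$. Along that dense half-orbit, each iterate of $f$ is a translation near $x$, with locally constant itinerary.

Let $\gamma$ be an embedding. The set $\{0\le x<y<1\}$ is convex, so $\gamma(y)-\gamma(x)$ has a continuous argument $a(x,y)$ on it, as in Hopf's proof of the Umlaufsatz. We also write $a(J)$ for $J=[x,y]$. For $J\subset I_j$, the difference $a(fJ)-a(J)$ is continuous in $J$ and congruent to $\theta_j$ modulo $2\pi$. It is therefore a constant:
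$$a(fJ)-a(J)=v_j\qquad(J\subset I_j).\tag{1}$$
This defines the lifted rotation vector $v$.

**Lemma 2.1.** *The vector $v$ belongs to $\mathcal B(f)$.*

*Proof.* For $1\le j<d$, some line weakly separates the disjoint convex sets $X_j$ and $X_{j+1}$. It passes through $\gamma(x_j)$, which lies in both closures. Hence $a(x,x_j)$ varies by at most $\pi$ for $x\in I_j$. The same holds for $a(x_j,y)$ with $y$ in the interior of $I_{j+1}$.

By irreducibility, each small one-sided neighbourhood of a point of $P'$ is the image, under $f$ or $f^2$, of a one-sided neighbourhood of a point of $P$. By (1) and continuity, there are $r,C>0$ such that $|a(J)|\le C$ whenever $|J|\le r$ and $J$ has an endpoint in $P\cup P'$.

Let $w$ be bispecial of length $n$. With finitely many exceptions, $|[w]|\le r$. The interior of $[w]$ contains a point of $P'$ and a point of $f^{-n}P$, and these are distinct by Keane's condition. If $J$ is the interval between them, then $|v(w)|=|a(f^nJ)-a(J)|\le2C$. ∎

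**Lemma 2.2.** *Let $\gamma$ be an embedding with lifted rotation vector $v$.*

*(i) If $\gamma$ maps some subinterval into a line or circle, then $v\in\mathcal C(f)$. If it also has unit speed, then $v\in\mathbb R\tau$.*

*(ii) If $\mathcal C(f)=\mathbb R\tau$ and $v\in\mathbb R\tau$, then $\gamma$ is standard.*

*(iii) If $f$ is uniquely ergodic and $\gamma$ is rectifiable, then $\gamma(x)=c+c'\int_0^xe^{ih}$ for a measurable real function $h$ with $h\circ f-h=v$ almost everywhere.*

*Proof.* (i) By (H), every point of $(0,1)$ has a neighbourhood mapped into a line or circle. Overlapping neighbourhoods give the same line or circle, so it contains all of $\gamma(I)$.

On a line, $a$ is constant and $v=0$. On a circle, $\gamma=c+c'e^{i\phi}$ with $\phi$ continuous, monotone and bounded, and $a(x,y)=\frac12(\phi(x)+\phi(y))+\text{const}$. Letting $y\downarrow x$ in (1) gives $v=\phi\circ f-\phi$. If $\gamma$ has unit speed, $\phi$ is affine.

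(ii) The map $\gamma$ is bounded, because a left neighbourhood of $1$ is the image of a left neighbourhood of a point of $P$. Write $v=t\tau$ and consider the Riemann–Stieltjes integral
$$F(x)=\int_0^xe^{-its}\,d\gamma(s)=e^{-itx}\gamma(x)-\gamma(0)+it\int_0^xe^{-its}\gamma(s)\,ds .$$
It is bounded and continuous. On $I_j$ we have $d\gamma(s+\tau_j)=e^{it\tau_j}d\gamma(s)$, so $F\circ f-F$ is constant there. Since $\mathcal C(f)=\mathbb R\tau$, the real and imaginary parts of $F$ are affine. The displayed formula then shows that $\gamma$ is $C^1$, with $\gamma'(x)=\text{const}\cdot e^{itx}$.

(iii) Arc length defines a finite $f$-invariant measure on $I$, which must be $c'$ times Lebesgue measure for some $c'>0$. So $\gamma$ is Lipschitz and $|\gamma'|=c'$ almost everywhere. Wherever $\gamma'(x)$ exists and is nonzero, continuity of $a$ shows that $h(x)=\lim_{y\downarrow x}a(x,y)$ exists. Now use (1). ∎

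Lemmas 2.1 and 2.2(ii) prove **Theorem 1(a)**.

**Lemma 2.3.** *If $v\in\mathcal C(f)$ and $\sup h_v-\inf h_v<\pi$, then $\gamma_v=\int_0^xe^{ih_v}$ is an isometric embedding with lifted rotation vector $v$. It is nowhere trivial if $v\notin\mathbb R\tau$.*

*Proof.* After rotating the plane, the integrand is $e^{ih}$ with $\sup|h|<\pi/2$. The real part of the curve is then strictly increasing. So the curve is injective, and the vertical lines through the images of $P$ define convex atoms.

The equation $h\circ f=h+v$ gives
$$\gamma_v(fy)-\gamma_v(fx)=e^{iv_j}\big(\gamma_v(y)-\gamma_v(x)\big)\qquad(x,y\in I_j).$$
Since $a(x,y)\to h(x)$ as $y\downarrow x$, the lifted rotation vector is $v$. The last claim follows from Lemma 2.2(i). ∎

**Theorem 1(c) follows from (a) and (b).** Necessity is (a). Suppose $\dim\mathcal B(f)\ge2$. If $\mathcal C(f)\ne\mathbb R\tau$, apply Lemma 2.3. Otherwise apply (b) to a small $v\in\mathcal B(f)\setminus\mathcal C(f)$. The resulting embedding is nowhere trivial by Lemma 2.2(i).

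## 3. An angle attached to every interval

Fix $v\in\mathcal B(f)$ and $\varepsilon\ge\|v\|_f$. For a nonempty open interval $J\subset(0,1)$, define
$$n^+(J)=\min\{n\ge0:f^nJ\cap P\neq\emptyset\},\qquad n^-(J)=\min\{n\ge0:f^{-n}J\cap P'\neq\emptyset\}.$$
By density of orbits, these are bounded in terms of a lower bound for $|J|$. For $-n^-\le k\le n^+$, the map $f^k$ is a translation on $J$. Put
$$S^+(J)=\sum_{0\le k<n^+}v(f^kJ),\qquad S^-(J)=\sum_{-n^-\le k<0}v(f^kJ),\qquad A(J)=\frac{S^-(J)-S^+(J)}2 .$$
The itinerary of $J$ over the times $-n^-\le k<n^+$ is bispecial. Hence
$$|S^+(J)+S^-(J)|\le\varepsilon .\tag{2}$$
From the definitions and (2),
$$A(fJ)=A(J)+v_j\ \text{ if }J\subset I_j,\qquad |A(J)|\le\varepsilon/2\ \text{ if }J\cap P\ne\emptyset .\tag{3}$$
The number $A(J)$ will be the approximate direction of the chord over $J$.

**Lemma 3.1.** *For every $N$, each sufficiently short open interval $J$ satisfies $n^+(J)+n^-(J)\ge N$ and has $N$ pairwise disjoint iterates $f^kJ$ with $-n^-\le k\le n^+$. In particular, there are arbitrarily long bispecial words.*

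*Proof.* The interval $f^{n^+}J$ meets both $P$ and $f^{n^++n^-}P'$. The finite sets $P$ and $\bigcup_{k<N}f^kP'$ are disjoint, which gives the first claim. Two iterates fewer than $N$ steps apart differ by one of finitely many translations. These are nonzero because $f$ has no periodic point. ∎

**Lemma 3.2.** *If $uu$ is admissible, then $|v(u)|\le2\varepsilon$. Consequently, if $u^{2M}$ is admissible, then $|v(u)|\le2\varepsilon/M$.*

*Proof.* Assume $u$ is nonempty. Since $\tau(u)\ne0$, only finitely many powers of $u$ are admissible. Let $W$ be a longest admissible word that contains $uu$ and has period $|u|$. For $i=1,2$, let $W_i$ be $W$ with its first $i|u|$ letters deleted.

Each $W_i$ is both a proper prefix and a proper suffix of $W$. So it has, on each side, an admissible extension by the letter that would continue the period of $W$. The word $W$ itself has an admissible extension on each side, and by maximality these break the period. Thus $W_1$ and $W_2$ are bispecial, and $v(u)=v(W_1)-v(W_2)$. For the last claim, apply this to $u^M$. ∎

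**Lemma 3.3.** *Let $K\subset J$ be nonempty open intervals. Consider the intervals $f^{n^+(L)}K$, where $L$ ranges over the open intervals with $K\subset L\subset J$. If at most $N$ of them can be pairwise disjoint, then $|A(K)-A(J)|\le4N\varepsilon$.*

*Proof.* The finite sets
$$F^+=\bigcup_{0\le k\le n^+(K)}f^{-k}P,\qquad F^-=\bigcup_{0\le k\le n^-(K)}f^kP'$$
are disjoint by Keane's condition. For $K\subset L\subset J$, the sum $S^\pm(L)$ depends only on $L\cap F^\pm$.

Choose open intervals $J=L_0\supset\dots\supset L_r=K$ so that each step loses at most one point of $F^+\cup F^-$. At each step one of $S^+,S^-$ is unchanged. By (2), $S^+$ changes by at most $2\varepsilon$.

A finite family of intervals with at most $N$ pairwise disjoint members splits into at most $N$ classes of pairwise intersecting intervals. (Repeatedly remove all intervals meeting the one with the leftmost right endpoint.) Apply this to $K_i=f^{n^+(L_i)}K$.

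Suppose $i<l$ and $K_i\cap K_l\ne\emptyset$. Let $u$ be the itinerary that leads from $K_i$ to $K_l$. Then $uu$ is admissible, so $|S^+(L_l)-S^+(L_i)|=|v(u)|\le2\varepsilon$.

The sequence $S^+(L_i)$ therefore has steps of size at most $2\varepsilon$ and lies in a union of $N$ sets of diameter at most $2\varepsilon$. Its range has diameter at most $(4N-2)\varepsilon$. Finally, $|A+S^+|\le\varepsilon/2$ by (2). ∎

## 4. Proof of Theorem 1(b)

Let $\sigma$ be symmetric and $\iota(x)=1-x$. On the interior of $I_j$, the map $\iota f$ is the reflection in the midpoint $c_j$ of $I_j$. Also $\iota P=P'$. Thus $\iota$ exchanges forward and backward itineraries, and
$$A(\iota J)=-A(J).\tag{4}$$
Let $\|v\|_f\le\varepsilon$, where $\varepsilon=\varepsilon_d\le1/4$ will be chosen in Step 4.

### Approximate curves

Fix $0<\rho<\frac12\min_j\lambda_j$. The interval $E=[\rho,1-\rho]$ is the disjoint union of the intervals $D_j=[x_{j-1}+\rho,x_j-\rho]$ and the $d-1$ *gaps* $(x_j-\rho,x_j+\rho)$.

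In this section, $J,K,L$ denote closed subintervals of $E$, possibly single points. For $J=[x,y]$ put $\hat J=(x-\rho,y+\rho)$ and $\hat A(J)=A(\hat J)$. Then $J\subset D_j$ exactly when $\hat J\subset I_j$, and $J$ meets a gap exactly when $\hat J$ meets $P$.

For fixed $\rho$, the function $\hat A$ is bounded, and $h(x)=\hat A(\{x\})$ is a step function. Let $N_\rho$ be its number of intervals of constancy. Define
$$\Gamma(x)=\int_\rho^xe^{ih},\qquad m(J)=\int_Je^{ih},\qquad U(J)=e^{-i\hat A(J)}m(J).$$

Call two intervals *equivalent* if they are connected by moves $J\leftrightarrow fJ$ with $J$ contained in some $D_j$. Every $J$ is equivalent to $f^{n^+(\hat J)}J$, which meets a gap.

By (3) and (4), $h\circ f=h+v_j$ on $D_j$, and $h\circ\iota=-h$. Consequently:

- equivalent intervals have the same $U$, and the restrictions of $\Gamma$ to them differ by a rigid motion;
- $U(\iota J)=\overline{U(J)}$, and $\Gamma(\iota J)$ is a mirror image of $\Gamma(J)$.

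Let $\Sigma_\phi=\{re^{is}:r\ge0,\ |s|\le\phi\}$ and $\delta=1/4$. We will prove
$$U(J)\in\Sigma_\delta\quad\text{for all }J\subset E.\tag{$*$}$$
Steps 1–4 assume $(*)$ and improve it strictly. Step 5 removes the assumption.

### Step 1. A notion of size

By $(*)$ and (3),
$$m(J)\in\Sigma_{1/2}\quad\text{if }J\text{ meets a gap}.\tag{5}$$
Any nondegenerate $J$ can be split at an interior point into $J_0,J_1$ so that $m(J_0)$ and $m(J_1)$ lie in a common sector of opening $1<\pi/3$. To see this, pass to an equivalent interval meeting a gap and split it at a point of that gap. For such a splitting,
$$|m(J)|\ge|m(J_0)|+\tfrac12|m(J_1)|,$$
and the same holds with the indices exchanged.

Let $\Delta(J)$ be the closed disc of radius $|m(J)|$ centred at the midpoint of the chord of $\Gamma$ over $J$. The centres of $\Delta(J)$ and $\Delta(J_0)$ are at distance $\frac12|m(J_1)|$. Hence $\Delta(J_0)\subset\Delta(J)$, and likewise $\Delta(J_1)\subset\Delta(J)$.

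Given $z\in J$, compactness provides a shortest $K$ with $z\in K\subset J$ and $\Delta(K)\subset\Delta(J)$. It cannot be split, so $K=\{z\}$. Therefore
$$\Gamma(J)\subset\Delta(J),\qquad \operatorname{diam}\Gamma(J)\le2|m(J)|.\tag{6}$$
The set $\Gamma(J)$ contains a segment of length $|J|/N_\rho$, so
$$|m(J)|\ge\eta|J|,\qquad\text{where }\eta=1/(2N_\rho).\tag{7}$$

Define the *size* of $J$ by $\ell(J)=\operatorname{diam}\Gamma(J)+\eta|J|$. It is continuous, strictly increasing under inclusion, and subadditive on adjacent intervals. It is invariant under equivalence and under $\iota$, and
$$|m(J)|\le\ell(J)\le3|m(J)|.$$
Moreover,
$$L\text{ contains at most }(1+6\ell(L)/s)^2\text{ pairwise disjoint intervals of size}\ge s.\tag{8}$$
Indeed, the interval between two of their left endpoints has size at least $s$. So the images of the left endpoints are $s/3$-separated points in a disc of radius $\ell(L)$, and (8) follows by comparing areas.

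### Step 2. Intervals of comparable size have close angles

Put $M=8d^2$. We claim that, for a constant $C_d$ depending only on $d$,
$$K\subset J,\quad \ell(K)\ge\ell(J)/M>0\quad\Longrightarrow\quad|\hat A(K)-\hat A(J)|\le C_d\,\varepsilon .\tag{9}$$

Apply Lemma 3.3 to $\hat K\subset\hat J$. The intermediate open intervals are the $\hat L$ with $K\subset L\subset J$. Suppose $n=n^+(\hat L)<n^+(\hat K)$. Then $f^nK$ lies in some $D_j$, while $f^nL$ meets a gap. So $f^nK$ lies in an initial or final subinterval of $D_j$ of size at most $\ell(J)$.

There are at most $2d$ maximal such subintervals. By (8), Lemma 3.3 applies with $N=1+2d(1+6M)^2$. This proves (9).

### Step 3. Symmetry produces a subinterval with small argument

**Claim.** *Let $J$ be nondegenerate and $s=\ell(J)/M$. Then $J$ is a union of consecutive intervals $K_0,K,K_1$, each of size at least $s$, with $\arg U(K)\le\varepsilon$.*

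*Proof.* For each $t$ there is at most one interval $K(t)\subset E$ of size $s$ with midpoint $t$. It exists exactly when the largest subinterval of $E$ centred at $t$ has size at least $s$. This defines a closed interval $\Lambda$ of parameters, symmetric about $1/2$. No $K(t)$ contains another, so both endpoints of $K(t)$ increase with $t$. They are continuous, since their sum is $2t$.

On $\Lambda$ define
$$\psi(t)=\arg U(K(t))\in[-\delta,\delta],\qquad\Psi(t)=\int_{1/2}^t\psi .$$
The function $\psi$ is piecewise continuous and satisfies $\psi(1-t)=-\psi(t)$. Hence $\Psi(1-t)=\Psi(t)$.

Let $\Lambda_j=\{t:K(t)\subset D_j\}$. If nonempty, this is a closed interval symmetric about $c_j$, because the reflection $\iota f$ of $D_j$ preserves size. For $t\in\Lambda_j$ we have $fK(t)=K(t+\tau_j)$, and so $\psi(t+\tau_j)=\psi(t)$. Thus $\Psi(t+\tau_j)-\Psi(t)$ is constant on $\Lambda_j$. It vanishes at $c_j$, since $c_j+\tau_j=1-c_j$. Therefore
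$$\Psi(t)=\Psi(t')\quad\text{whenever }K(t)\text{ and }K(t')\text{ are equivalent}.\tag{10}$$

Remove from $J$ its initial and final subintervals of size $s$, and let $J'$ be the closure of what remains. Then $\ell(J')\ge(M-2)s$. Let $\Lambda'=\{t:K(t)\subset J'\}$. It suffices to find $t\in\Lambda'$ with $\psi(t)\le\varepsilon$.

Suppose instead that $\psi>\varepsilon$ on $\Lambda'$. Then $\Psi$ is strictly increasing there. By (10), no two of the intervals $K(t)$, $t\in\Lambda'$, are equivalent.

Call $t\in\Lambda'$ *exceptional* if $K(t)$ is equivalent to $K(t')$ for an endpoint $t'$ of some $\Lambda_j$. There are at most $2d$ exceptional values. Near any other value, $n^+(\widehat{K(t)})$ and the itinerary up to that time are constant. So on each of the at most $2d+1$ components of the non-exceptional set, a single translation carries every $K(t)$ to an equivalent interval meeting a gap.

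Such an interval $L$ cannot be contained in the gap. If it were, (3) would give $|h|\le\varepsilon/2$ on $L$ and $|\hat A(L)|\le\varepsilon/2$, and hence $|\arg U(L)|\le\varepsilon$. So $L$ contains one of the $2d-2$ endpoints of the gaps. It follows that at most
$$2d+(2d+1)(2d-2)=4d^2-2$$
of the intervals $K(t)$, $t\in\Lambda'$, can be pairwise disjoint.

But by subadditivity, $J'$ contains $M-2$ consecutive intervals of size $s$. Taking every other one gives $4d^2-1$ pairwise disjoint ones, a contradiction. ∎

### Step 4. Improvement of $(*)$

Choose $\varepsilon=\varepsilon_d$ so that
$$\varepsilon':=(C_d+1)\varepsilon\le\frac{\sin\delta}{6M}.$$
Split a nondegenerate $J$ as in Step 3. Then $U(J)=z_0+z+z_1$, where the terms are $e^{-i\hat A(J)}$ times $m(K_0)$, $m(K)$ and $m(K_1)$.

By $(*)$ and (9), all three terms lie in $\Sigma_{\delta+\varepsilon'}$, and $\arg z\le\varepsilon'$. Also $|z|\ge s/3\ge|U(J)|/(3M)$. Therefore
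$$\operatorname{Im}\big(e^{-i(\delta+\varepsilon')}U(J)\big)\le-|z|\sin\delta\le-\frac{\sin\delta}{3M}|U(J)| .$$
This gives
$$\arg U(J)\le\delta+\varepsilon'-\frac{\sin\delta}{3M}\le\delta':=\delta-\frac{\sin\delta}{6M}.$$
Applying the same bound to $\iota J$ shows that $U(J)\in\Sigma_{\delta'}$.

### Step 5. Proof of $(*)$

Replace $v$ by $\xi v$, for $0\le\xi\le1$. This multiplies $h$ and $\hat A$ by $\xi$, and we may keep the same $N_\rho$. The corresponding functions satisfy
$$|U_\xi(J)-U_{\xi'}(J)|\le C_\rho|\xi-\xi'|\,|J|$$
uniformly in $J$. The set of $\xi$ for which $(*)$ holds contains $0$ and is closed. By (7) and Step 4 it is also open. Thus $(*)$ and (5)–(8) hold for every $\xi\in[0,1]$.

### Step 6. The limit $\rho\to0$

The number $m(E)$ is real by symmetry, and positive by (5) and (7). Put $\gamma_\rho=\Gamma/m(E)$ on $E$. Extend it by $0$ on $[0,\rho]$ and by $1$ on $[1-\rho,1]$.

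Fix $N>1$. By Lemma 3.1, if $\rho$ and $|J|$ are small enough, then $J$ has $N$ pairwise disjoint equivalent copies in $E$. By (8),
$$\operatorname{diam}\gamma_\rho(J)\le\frac{3\ell(J)}{\ell(E)}\le\frac{18}{\sqrt N-1}.$$
So along any sequence $\rho\to0$, the maps $\gamma_\rho$ are equicontinuous. Let $\gamma$ be a uniform subsequential limit. Then $\gamma(0)=0$ and $\gamma(1)=1$, and $\gamma$ satisfies the diameter bound of the theorem by (6). Also
$$\gamma(fy)-\gamma(fx)=e^{iv_j}\big(\gamma(y)-\gamma(x)\big)\qquad(x,y\in I_j).\tag{11}$$

If $\gamma(x)=\gamma(y)$ with $x<y$, the diameter bound makes $\gamma$ constant on $[x,y]$. By (H) and (11), $\gamma$ is then locally constant on $(0,1)$, which is impossible. So $\gamma$ is injective on $[0,1]$.

By (5) and injectivity, for $x<x_j<y$ we have
$$\operatorname{Re}\gamma(x)<\operatorname{Re}\gamma(x_j)<\operatorname{Re}\gamma(y).$$
The vertical lines through the points $\gamma(x_j)$, $1\le j<d$, therefore define convex atoms. With (11), this shows that $\gamma$ is an embedding.

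It remains to identify its lifted rotation vector. Fix a nondegenerate $J$ in the interior of $I_j$, and take $\rho$ small. The change of argument along the nonvanishing path $t\mapsto m_\xi(J+t\tau_j)$, $0\le t\le1$, lies in $\xi v_j+2\pi\mathbb Z$. It is continuous in $\xi$ and vanishes at $\xi=0$, so it equals $\xi v_j$. For $\xi=1$, the normalized paths converge uniformly to the corresponding nonvanishing path of chords of $\gamma$. Hence $a(fJ)-a(J)=v_j$. ∎

## 5. Three intervals: proof of Theorem 2

### The criterion

Let $f=f_{\alpha,\beta}$ be Keane. Its return times are $r=(1,2,1)$, and modulo $1$,
$$P=\{\beta-\alpha,-\alpha\},\qquad P'=\{\beta+\alpha,\alpha\}.$$
Summing the function $\mathbf 1_{[0,\beta)}-\beta$ up to the first return gives the vector
$$v^*=(1,1,1)-\beta r,\qquad\text{with}\qquad v^*(w)=\beta\big(\lambda_2|w|-|w|_2\big).$$
The vectors $\tau$ and $v^*$ are orthogonal to $\lambda$. They are independent, since $\tau_1>0>\tau_3$ and $v_1^*=v_3^*\ne0$. So they span $\lambda^\perp$.

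The map $f$ is uniquely ergodic, and letter frequencies in long admissible words converge uniformly to $\lambda$. By Lemma 3.1, $\mathcal B(f)\subset\lambda^\perp$. Hence $\dim\mathcal B(f)\ge2$ exactly when $v^*\in\mathcal B(f)$, and Theorem 1(c) gives the criterion.

The vector $v^*$ is not a measurable coboundary, by a classical argument (see [Pe]). If $v^*=H\circ f-H$, then $\chi=e^{2\pi iH}$ satisfies $\chi\circ f=e^{-2\pi i\beta r}\chi$. It extends to an eigenfunction of the rotation with eigenvalue $e^{-2\pi i\beta}$. This forces $\beta\in\mathbb Z\alpha+\mathbb Z$, a contradiction.

So the only measurable coboundaries in $\mathcal B(f)$ are the multiples of $\tau$. In particular $\mathcal C(f)=\mathbb R\tau$. By Lemma 2.2(ii), a non-trivial embedding has $v\notin\mathbb R\tau$. By parts (i) and (iii) of that lemma, it is nowhere trivial and non-rectifiable.

### Examples for every irrational $\alpha$

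Put $b(x)=\{x\}-\frac12$ and $h_n(x)=-\sum_{k=1}^nb(x-k\alpha)$. Outside a finite set,
$$h_n(x+\alpha)-h_n(x)=\mathbf 1_{[0,\{n\alpha\})}(x)-\{n\alpha\},\qquad h_n((n+1)\alpha-x)=-h_n(x).\tag{12}$$

Fix $n$. Let $p/q$ be a convergent of $\alpha$, and put $\zeta=q\alpha-p$ and $G=h_{n+q}-h_n$. We need three facts.

1. By the Denjoy–Koksma inequality, $|G|\le2$.

2. As $q\to\infty$, we have $\sup_J|\int_JG|\to0$, where $J$ ranges over arcs. Indeed, $G$ has mean zero. For $k\ne0$, its $k$-th Fourier coefficient has modulus $|\hat b(k)|\,|\sin(\pi kq\alpha)/\sin(\pi k\alpha)|$, which tends to $0$. So $G\to0$ weakly, and its primitives are uniformly Lipschitz.

3. For large $q$, we have $|G(0)|\le1/2$, and $G(0)$ has the sign opposite to $\zeta$. Indeed, the next denominator eventually exceeds $q+2n+1$, so $(2n+q+1)|\zeta|<1$. Write $k\alpha=kp/q+k\zeta/q$, and note that $kp$ runs through all residues modulo $q$. As in Ostrowski's evaluation of such sums,
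$$G(0)=\sum_{k=n+1}^{n+q}b(k\alpha)=-\frac{\operatorname{sgn}\zeta}2\big(1-(2n+q+1)|\zeta|\big).$$

Choose $n_0\ge1$ with $\{n_0\alpha\}$ in the interior of the prescribed interval. Inductively put $n_l=n_{l-1}+Q_l$ and $G_l=h_{n_l}-h_{n_{l-1}}$. Here $Q_l\ge n_{l-1}$ is a denominator of a convergent, chosen so that
$$\sup_J\Big|\int_JG_l\Big|\le\frac{2^{-l}}{n_{l-1}},\qquad|h_{n_l}(0)|\le n_0 .\tag{13}$$
The signs of $\zeta$ alternate, so facts 2 and 3 give infinitely many choices at each step.

Retain two choices at each step, with the denominators growing fast enough. Then $\beta_l=\{n_l\alpha\}$ converges along each branch to some $\beta$ in the prescribed interval, and different branches have different limits. Uncountably many of these limits lie outside $\mathbb Z\alpha+\mathbb Z$. Fix one.

We claim that the averages of $h_{n_l}$ over arcs $J$ containing $0$ are bounded, uniformly in $l$ and $J$. Let $i\le l$ be the largest index with $|J|\le1/n_i$, or let $i=0$ if there is none. Write
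$$h_{n_l}=h_{n_i}+\sum_{i<j\le l}G_j .$$

If $i=0$, then $|h_{n_i}|\le n_0$. If $i\ge1$, then $h_{n_i}$ has slope $-n_i$ and unit jumps at the points $k\alpha$, $1\le k\le n_i\le2Q_i$. Any $Q_i$ consecutive orbit points are more than $1/(2Q_i)$ apart, so $J$ contains at most four jumps. By (13), $|h_{n_i}|\le n_0+5$ on $J$.

The term $G_{i+1}$, if present, is bounded by $2$. For $i+2\le j\le l$ we have $|J|>1/n_{j-1}$, so the average of $G_j$ over $J$ has modulus at most $2^{-j}$. This proves the claim.

By (12), there is then a uniform bound $C$ for the averages of $h_{n_l}$ over arcs containing any of the points $\pm\alpha$, $\beta_l\pm\alpha$.

Let $w$ be bispecial for $f_{\alpha,\beta}$. Admissibility is open, so $w$ is bispecial for $f_l=f_{\alpha,\beta_l}$ when $l$ is large. Let $v_l^*$ be the corresponding vector. By (12), $v_l^*(w)$ is the difference of the averages of $h_{n_l}$ over $f_l^{|w|}[w]$ and over $[w]$, where $[w]$ is taken for $f_l$. Each of these arcs contains one of the four points above. Thus $|v_l^*(w)|\le2C$, and letting $l\to\infty$ gives $|v^*(w)|\le2C$. ∎

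## 6. Almost every IET: proof of Theorem 3

Let $f_n$ be the $n$-th Zorich induced map. It is the first return map of $f$ to an interval $I^n=[0,r_n)$, and it exchanges intervals $I^n_1,\dots,I^n_d$ with permutation $\sigma_n$. Let $(B_n)_{jk}$ count the visits of $I_j^n$ to $I_k$ before its return. We use the following standard facts, which hold for almost every $\lambda$.

**(F1)** The map $f$ is Keane and uniquely ergodic, and the cones $B_n^{\mathsf T}\mathbb R^d_+$ shrink to the ray of $\lambda$. For each nonempty open subset $O$ of the simplex, the times at which $\sigma_n=\sigma$ and the normalized lengths lie in $O$ have positive density [Ke, Ma, V1, Z].

**(F2)** We have $\log r_n=-\vartheta_1n+o(n)$ and $\log\|B_{n+1}B_n^{-1}\|=o(n)$ [Z].

**(F3)** For nonzero $v\in\Omega\mathbb R^d=(\ker\Omega)^\perp$, the exponent $\lim\frac1n\log\|B_nv\|$ exists and is one of the $\pm\vartheta_k$. The vectors with negative exponent, together with $0$, form the $g$-dimensional space $E^s$. The exponent is $-\vartheta_1$ exactly on $\mathbb R\tau\setminus\{0\}$ [Z, Fo, AV].

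**(F4)** Whenever $\sigma_n=\sigma$, the matrix $B_n^{\mathsf T}$ permutes a fixed finite spanning set of $\ker\Omega$ [V2].

Call $n$ *balanced* if $\min_j|I^n_j|\ge r_n/(2d)$. By (F1), there are infinitely many balanced times, and the ratio of consecutive ones tends to $1$. Since $\min_j|I_j^n|$ is nonincreasing, (F2) gives
$$\min_j|I_j^n|=e^{-\vartheta_1n+o(n)}.\tag{14}$$

### The inclusion $\mathcal B(f)\subset E^s$

Let $v\in\mathcal B(f)$. We first show that $v\perp\ker\Omega$.

For $\kappa$ in a small ball of $\ker\Omega$, the IET with lengths $(1,\dots,1)+\kappa$ has integer translations. So all its orbits are periodic, with uniformly bounded periods. Its length vector lies in the span of the letter-count vectors of its periodic orbits.

Only finitely many such spans can occur. One of them therefore contains $(1,\dots,1)+\kappa$ for a positive-measure set of $\kappa$, and hence contains $\ker\Omega$. Fix a periodic IET realizing this span, with period words $u_1,\dots,u_p$.

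For each $M$, the words $u_i^{2M}$ are admissible for all nearby length vectors. By (F1), they are admissible for some $f_n$ with $\sigma_n=\sigma$. Substituting the return words gives $2M$-th powers admissible for $f$. By Lemma 3.2,
$$|(B_nv)(u_i)|\le2\|v\|_f/M .$$
So for each $\kappa$ in the spanning set of (F4), we have $|\langle v,B_n^{\mathsf T}\kappa\rangle|\le C/M$, with $C$ independent of $M$. Since $B_n^{\mathsf T}$ permutes that set, letting $M\to\infty$ gives $v\perp\ker\Omega$.

Now let $n$ be balanced. Let $J$ and $K$ be the interiors of $I^n$ and $I_j^n$. By (3),
$$(B_nv)_j=A(f_nK)-A(K).$$
Apply Lemma 3.3 to $K\subset J$ and to $f_nK\subset J$. The intervals considered there have length $|K|$ and lie in the $|J|$-neighbourhood of $P$, so we may take $N=4d^2$. Thus $B_nv$ is bounded along the balanced times, and (F3) gives $v\in E^s$.

### The inclusion $E^s\subset\mathcal C(f)$, and regularity

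This part follows known arguments for the cohomological equation [MMY1, MMY2, MY, Bu]. We include it to obtain the exact exponent.

Let $v$ have exponent $-\vartheta_k$, and use supremum norms. A Birkhoff sum of $B_mv$ over $f_m$ equals a Birkhoff sum of $B_{m+1}v$ over $f_{m+1}$, plus at most $2\|B_{m+1}B_m^{-1}\|$ entries of $B_mv$. Hence all Birkhoff sums of $B_nv$ over $f_n$ are bounded by
$$\omega_n=2\sum_{m\ge n}\|B_{m+1}B_m^{-1}\|\,\|B_mv\|=e^{-\vartheta_kn+o(n)}.$$

Define $h$ on the forward orbit of $0$ by $h(0)=0$ and $h\circ f=h+v$. The *floors* of level $n$ are the iterates of the $I_j^n$ before their return; they partition $I$. Pulling two orbit points in one floor back to $I^n$ shows that their $h$-values differ by at most $\omega_n$.

Thus $h$ extends to a bounded right-continuous solution on $I$, with oscillation at most $\omega_n$ on each floor of level $n$. It is a uniform limit of step functions, so only finitely many of its jumps exceed any given size. By (H), a nonzero jump would recur at infinitely many points. So $h$ is continuous, $h=h_v$, and $v\in\mathcal C(f)$.

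If $|x-y|\le\min_j|I_j^n|$, then $x$ and $y$ lie in equal or adjacent floors, so $|h(x)-h(y)|\le2\omega_n$. By (14), $h$ is $\nu$-Hölder for every $\nu<\vartheta_k/\vartheta_1$.

Conversely, suppose $h$ is $\nu$-Hölder on some interval. An iterate of $f$ translates some $[0,r)$ into that interval, with a single itinerary. So $h$ is $\nu$-Hölder on $[0,r)$. Since $B_nv=h\circ f_n-h$ on $I^n$, we get $\|B_nv\|=O(r_n^\nu)$. Hence $\nu\le\vartheta_k/\vartheta_1$.

### Conclusion

We have shown that $\mathcal B(f)=\mathcal C(f)=E^s$. Part (d) follows from the last two paragraphs, because $\gamma_v'=e^{ih_v}$. Part (a) is Lemma 2.3. For (b), apply Lemmas 2.1 and 2.2(iii); the difference $h-h_v$ is invariant, hence constant almost everywhere. Part (c) follows from (a) and Theorem 1(a). ∎

## 7. Generic IETs: proof of Theorem 4

Let $\mathcal Q(f)$ be the space of those $v$ for which $\sup\{|v(u)|:uu\text{ admissible}\}$ is finite. It contains $\tau$. For Keane $f$, it contains $\mathcal B(f)$ by Lemma 3.2. Keane's condition is residual. So by Theorem 1(a), it suffices to show that $\mathcal Q(f)=\mathbb R\tau$ for a residual set of $\lambda$.

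**One example.** Put $n=d-1$, and form a translation surface from the rectangle $[0,n]\times[0,1]$. Glue the vertical sides, and label the result $1$. For $0\le k<n$, glue the top segment $[k,k+1]$ to the bottom segment $[n-1-k,n-k]$, and label the result $k+2$. Remove the vertices, and call the surface $S$.

For $s>0$, the flow in direction $(-s,1)$ induces on the sides the symmetric IET $f_s$ with lengths $(s,1,\dots,1)$. Intersection numbers with the sides identify $H_1(S;\mathbb R)$ with $\mathbb R^d$. The class of a periodic orbit of $f_s$ is then its letter-count vector.

The plane $\Pi$ spanned by $e_1$ and $e_2+\dots+e_d$ is Poincaré dual to the span of $dx$ and $dy$. It is therefore preserved by the affine automorphisms of $S$. Since $S$ is square-tiled, its Veech group is a lattice [GJ].

The horizontal Dehn twist is affine, with core class $\pm e_1$, so it acts trivially on $\mathbb R^d/\Pi$. Hence the derivatives of the automorphisms acting trivially on $\mathbb R^d/\Pi$ form an infinite normal subgroup of a lattice. Such a subgroup has full limit set, and all its orbits in $\mathbb{RP}^1$ are dense. (For this use of normal subgroups, compare [HW].)

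Thus, if $c$ is the class of any closed geodesic, there is a dense set of $s>0$ for which $f_s$ has a periodic orbit with class in $\pm c+\Pi$. By openness of admissibility and Baire's theorem, we can choose $s$ with the following property. For every such $c$ and every $M$, some word $u^{2M}$ is admissible for $f_s$, where $u$ contains a letter other than $1$ and has count vector in $\pm c+\Pi$.

Let $v\in\mathcal Q(f_s)$. Subtracting a multiple of $\tau$, assume $v_1=0$. For the words above, $|v(u)|\le C/M$.

Take first $c=e_1$. Then $v(u)$ is a positive integer multiple of $v_2+\dots+v_d$, so this sum vanishes and $v\perp\Pi$. It follows that $\langle v,c\rangle=0$ for every closed geodesic.

Put $V(k)=v_{k+2}$ for $0\le k<n$, and read $k$ modulo $n$. The closed geodesics in directions $(0,1)$ and $(-1,1)$ through the midpoints of the horizontal sides give
$$V(k)+V(-1-k)=0,\qquad V(k)+V(-2-k)=0 .$$
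So $V$ is constant, and hence zero. Therefore $\mathcal Q(f_s)=\mathbb R\tau$.

**Density.** Take $\lambda$ satisfying (F1), and a large $m$ with $\sigma_m=\sigma$. The IET $f'$ with lengths $B_m^{\mathsf T}(s,1,\dots,1)$ has normalized lengths close to $\lambda$. It induces $f_s$, with visit matrix $B_m$. Substituting return words gives $B_m\mathcal Q(f')\subset\mathcal Q(f_s)$. Since $B_m$ is invertible, $\dim\mathcal Q(f')=1$.

**The $G_\delta$ property.** Let $O_k$ be the set of $\lambda$ such that, for every unit vector $v\perp\tau$, some admissible square $uu$ has $|v(u)|>k$. By compactness and openness of admissibility, $O_k$ is open. The set where $\mathcal Q(f)=\mathbb R\tau$ equals $\bigcap_kO_k$, so it is a dense $G_\delta$. ∎
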